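# The Exact Second-Order Cost of $V$-Fold Cross-Validation in Least-Squares Density Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much is lost, relative to the oracle, when a projection estimator of a density $s$ is selected by a $V$-fold procedure. We first strengthen the oracle inequality of Arlot and Lerasle (2016) under its own assumptions. For a slack $\epsilon$ in the leading constant, the remainder grows like $\epsilon^{-1}$, which is optimal, instead of $\epsilon^{-3}$. For nested models it does not depend on their number. We then prove a non-asymptotic second-order oracle inequality. With $n$ observations, $M$ models and smallest risk $R^\star$, it bounds the excess loss of bias-corrected $V$-fold cross-validation, in the nonparametric regime, by
$$
(4+o(1))\,\frac{V+1}{\sqrt{(V-1)(V+3)}}\,\sqrt{\frac{\|s\|_\infty R^\star\log M}{n}} .
$$
A matching lower bound shows that this constant is optimal for every $V$. The worst-case excess loss therefore exceeds that of the leave-one-out by 34% for $V=2$, by 6% for $V=5$ and by less than 2% for $V=10$. On some problems, however, fewer folds are strictly better, although they give a more variable criterion with the same bias.

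**Keywords:** $V$-fold cross-validation, $V$-fold penalization, density estimation, model selection, second-order oracle inequality, Gaussian approximation

## 1 Introduction

Anyone who selects an estimator by $V$-fold cross-validation has to fix $V$. The computing time grows with $V$, so one would like to know what each additional fold is worth in terms of the loss of the selected estimator. Background on this question is given by Arlot and Celisse (2010).

In least-squares density estimation, the reference result is Theorem 5 of Arlot and Lerasle (2016). It is an oracle inequality, valid for all $V$, which shows that bias-corrected $V$-fold cross-validation is optimal at first order. That bound is the same for every $V$. To compare values of $V$, the same authors computed the variance of the increments of the criterion, where the factor
$$
\sigma_V^2:=1+\frac4{V-1}
$$
appears. They linked this variance to performance by a heuristic, and left a rigorous second-order comparison open.

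The present paper makes three contributions. The first (Theorem 2) is an oracle inequality that implies theirs and has a smaller remainder.

The second and main contribution (Theorem 3) is an oracle inequality with leading constant one. Its second-order term depends on $V$ through
$$
c_V:=\sigma_V+\frac1{\sigma_V}=\frac{2(V+1)}{\sqrt{(V-1)(V+3)}} .
$$
It rests on a two-sided comparison of the excess loss with a Gaussian quantity (Proposition 5).

The third (Theorem 6) is an exact computation of the excess loss on a family of problems. It proves that $c_V$ cannot be improved. It also shows that the variance heuristic, which orders the worst cases correctly, is false as a rule for individual problems.

***Notation.*** We write $u\vee v=\max\{u,v\}$, $u_+=u\vee0$ and $u_-=(-u)_+$. The letter $\kappa$ stands for absolute constants, and $K$ for constants that depend only on an upper bound on the number $A$ of Section 2.3. Both may change from line to line. Limits are taken as $n\to\infty$.

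## 2 Least-Squares Density Estimation and $V$-Fold Procedures

This section recalls the setting of Arlot and Lerasle (2016).

### 2.1 Projection Estimators

The variables $\xi,\xi_1,\dots,\xi_n$ are i.i.d. in a Polish space. Their law $P$ has a bounded density $s$ with respect to a measure $\mu$. The norm and inner product of $L^2(\mu)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and $P_n$ is the empirical measure.

We are given closed separable subspaces $(S_m)_{m\in\mathcal M}$ of $L^2(\mu)$, with $2\le M:=|\mathcal M|<\infty$. Let $(\psi_{m,j})_j$ be an orthonormal basis of $S_m$, and
$$
\hat s_m=\sum_j(P_n\psi_{m,j})\psi_{m,j},\qquad s_m=\sum_j(P\psi_{m,j})\psi_{m,j},\qquad b_m^2=\sup_y\sum_j\psi_{m,j}(y)^2 .
$$
We assume that $b:=\max_mb_m$ is finite. Note that $\|t\|_\infty\le b_m\|t\|$ for $t\in S_m$. Risks are measured in units of $1/n$:
$$
B_m=n\|s-s_m\|^2,\qquad \mathcal D_m=n\,\mathbb E\|\hat s_m-s_m\|^2,\qquad r_m=B_m+\mathcal D_m=n\,\mathbb E\|\hat s_m-s\|^2 .
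$$
Let $m^\star$ minimize $r_m$, and set $r=r_{m^\star}=nR^\star$.

### 2.2 $V$-Fold Criteria

Throughout, $V\ge2$ divides $n$, and $\{1,\dots,n\}$ is split into $V$ blocks of equal size. A superscript $(-k)$ means that block $k$ has been removed from the sample. For $C\in(1/2,2]$, the $V$-fold penalized criterion (Arlot, 2008) is
$$
\mathcal C(m)=-\|\hat s_m\|^2+\frac{2C(V-1)}V\sum_{k=1}^V\big(P_n^{(-k)}-P_n\big)\big(\hat s_m^{(-k)}\big).\tag{1}
$$
Put $\delta=2(C-1)$. By Lemma 1 of Arlot and Lerasle (2016), $\delta=0$ gives the bias-corrected cross-validation of Burman (1989), and $\delta=1/(V-1)$ gives ordinary $V$-fold cross-validation. Leave-$p$-out criteria also have the form (1), with $V=n$.

Let $\hat m$ be any minimizer of $\mathcal C$ and $\tilde s=\hat s_{\hat m}$. The object of this paper is the *excess loss*
$$
\mathcal E:=\|\tilde s-s\|^2-\min_{m\in\mathcal M}\|\hat s_m-s\|^2 .
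$$

### 2.3 Assumptions

We keep the hypotheses of Arlot and Lerasle, with their labels.

- **(H1)** $b^2\le n$.
- **(H2)** $\|s_m\|_\infty\le a$ for all $m\in\mathcal M$.
- **(H2′)** The models are totally ordered by inclusion.

We always assume (H2) or (H2′). We set $A=a\vee\|s\|_\infty$ in the first case and $A=\|s\|_\infty$ in the second. For $x,y>0$, let
$$
x_n=x+\log M,\qquad \Lambda(y)=Ay+\frac{b^2y^2}n .
$$

## 3 Oracle Inequalities

This section states the upper bounds, at first order and then at second order.

### 3.1 Concentration of the Loss and of the Criterion

Define
$$
\mathsf L_m=n\|\hat s_m-s\|^2,\qquad \mathsf C_m=n\,\mathcal C(m)+n\|s\|^2+2n(P_n-P)(s_{m^\star}),
$$
so that $\hat m$ minimizes $\mathsf C_m$. Let $e_m=|\mathsf L_m-r_m|\vee|\mathsf C_m-r_m-\delta\mathcal D_m|$.

**Proposition 1.** *Let $x>0$.*

*(i) With probability at least $1-e^{-x}$, $\;e_m\le\kappa\big(\sqrt{r_m\Lambda(x_n)}+\Lambda(x_n)\big)$ for all $m$.*

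*(ii) Assume (H2′) and let $\theta\in(0,1]$. With probability at least $1-e^{-x}$, $\;e_m\le\theta r_m+\kappa\Lambda(1+x)/\theta$ for all $m$.*

The proof is in Section A.2.

### 3.2 First-Order Oracle Inequality

**Theorem 2.** *Let $x>0$ and $y=x_n$. With probability at least $1-e^{-x}$, for all $\epsilon\in(0,1]$,*
$$
\frac{1-\delta_--\epsilon}{1+\delta_++\epsilon}\,\|\tilde s-s\|^2\le\min_{m\in\mathcal M}\|\hat s_m-s\|^2+\frac\kappa\epsilon\left(\frac{Ay}n+\frac{b^2y^2}{n^2}\right).\tag{2}
$$
*Under (H2′), for each fixed $\epsilon\in(0,1]$, inequality (2) also holds with $y=1+x$, with the same probability. In both cases, if $C=1$, then with probability at least $1-e^{-x}$,*
$$
n\mathcal E\le\kappa\big(\sqrt{r\Lambda(y)}+\Lambda(y)\big).\tag{3}
$$

The proof is in Section A.3.

Theorem 5 of Arlot and Lerasle (2016) assumes (H1) in addition. It has the same left-hand side, and the remainder
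$$
\kappa\left[\frac{Ax_n}{\epsilon n}+\Big(1+\frac{\|s\|^2}n\Big)\frac{x_n^2}{\epsilon^3n}\right].
$$
It therefore follows from (2). Section 5 shows that neither the leading constant nor the factor $1/\epsilon$ in (2) can be improved. For nested models satisfying (H1), inequality (3) gives $\mathcal E=O_{\mathbb P}\big((1+\sqrt r)/n\big)$ whatever their number. This covers the parametric case, where $r$ is bounded.

### 3.3 Second-Order Oracle Inequality

Assume $r>0$, and let $b_\star=\max\{b_m:r_m\le2r\}$. For $x\ge1$, define
$$
\omega=\frac{x_n^2}r+\frac{b_\star^2x_n}n+\frac{\delta^2r}{x_n},\qquad\varepsilon=\Big(\frac x{x_n}\Big)^{1/4}\vee\omega^{1/12}.\tag{4}
$$
Thus $\omega$ is small when the problem is nonparametric, the competitive models do not saturate (H1), and the criterion is nearly unbiased.

**Theorem 3.** *Assume (H1), and (H2) or (H2′). There is a constant $K$, depending only on $A$, with the following property. For every $V$, and every $x\ge1$ such that $\omega\le1/K$, with probability at least $1-e^{-x}$,*
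$$
\|\tilde s-s\|^2\le\min_{m\in\mathcal M}\|\hat s_m-s\|^2+\Big(2c_V\sqrt{\|s\|_\infty}+K\varepsilon\Big)\sqrt{\frac{R^\star x_n}n}.\tag{5}
$$

**Corollary 4.** *Let $C=1$. Consider a sequence of problems satisfying (H1), and (H2) or (H2′), with $A$ bounded and*
$$
M\to\infty,\qquad(\log M)^2=o(r),\qquad b_\star^2\log M=o(n).\tag{6}
$$
*Then, for any sequence $V=V_n$,*
$$
\mathbb E[\mathcal E]\le\Big(2c_V\sqrt{\|s\|_\infty}+o(1)\Big)\sqrt{\frac{R^\star\log M}n}.
$$

Both results are proved in Section A.6.

As an example, take the regular histograms on $[0,1]$ with $1,\dots,n$ bins. Then (H1) and (H2) hold, and $b_m^2=\mathcal D_m+\|s_m\|^2$, so $b_\star^2\le2r+A$. Condition (6) is met whenever $R^\star\asymp n^{-\alpha}$ with $\alpha\in(0,1)$.

### 3.4 Relation to Earlier Results

For $C=1$, optimizing $\epsilon$ in the bound of Arlot and Lerasle (2016) gives an excess loss of order $r^{3/4}\sqrt{x_n}/n$. Theorem 3 gives $r^{1/2}\sqrt{x_n}/n$. For histograms with $R^\star\asymp n^{-2/3}$, the bound improves from $n^{-3/4}\sqrt{\log n}$ to $n^{-5/6}\sqrt{\log n}$.

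Lerasle, Magalhães and Reynaud-Bouret (2016) treat penalized selection among general linear estimators, again with a remainder of order $x_n^2/(\epsilon^3n)$. Like them, we control the estimation error by an inequality for $U$-statistics. Celisse (2014) proves first-order optimality of leave-$p$-out procedures.

At second order, Hall and Marron (1987) analyze the leave-one-out choice of a kernel bandwidth. Maillard (2021) approximates the hold-out and incomplete $V$-fold criteria near the best trigonometric model by a Brownian motion with drift, and leaves second-order oracle inequalities to later work. Nachum, Urbanke and Weinberger (2026) and O'Connell and Speiser (2026) study the number of folds when cross-validation is used to estimate a risk, not to select a model.

In the Gaussian sequence model, Cauchois, Ali and Duchi (2021) obtain the order $\sqrt{r\log M}$ for selection by Stein's unbiased risk estimate, with an unspecified constant. That an ordered family costs no factor $\log M$ goes back to Kneip (1994), in regression.

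We know of no earlier result that gives the optimal second-order constant of a $V$-fold selection procedure as a function of $V$.

## 4 How Can the Loss of the Selected Model Be Computed?

***Why deviation bounds are not enough.*** The usual proofs bound the difference between loss and criterion uniformly in $m$. In the unbiased case, the quadratic part of this difference has a standard deviation proportional to $\sqrt{\sigma_V^2+3}$, which is larger than $c_V$. Part of it is uncorrelated with the criterion, and selection does not push that part to an extreme value. A uniform bound also pays a second time at the oracle, which is random.

***Perturbing the criterion.*** We use instead the convex function $t\mapsto\max_m\{-\mathsf C_m+t(\mathsf L_m-\mathsf C_m)\}$. Its values at $0$ and $-1$ are $-\mathsf C_{\hat m}$ and $-\min_m\mathsf L_m$. By the classical envelope argument, $\mathsf L_{\hat m}-\mathsf C_{\hat m}$ is a subgradient at $0$. The excess loss can thus be read from a few maxima, and maxima can be compared with Gaussian ones.

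***The Gaussian counterpart.*** Following Arlot and Lerasle, let
$$
\beta(m,m')=\sum_{j,j'}\operatorname{Cov}\big(\psi_{m,j}(\xi),\psi_{m',j'}(\xi)\big)^2 .
$$
Let $H$ and $H'$ be independent centered Gaussian vectors with
$$
\mathbb E[H_mH_{m'}]=2\beta(m,m'),\qquad\mathbb E[H'_mH'_{m'}]=4n\operatorname{Cov}\big((s-s_m)(\xi),(s-s_{m'})(\xi)\big).
$$
For $\eta\in(0,1]$, let $\mathcal M_\eta=\{m:r_m\le(1+\eta)r\}$. For $t\in[-1,1]$, set
$$
q(t)=\sqrt{(1+2t)^2+(\sigma_V^2-1)(1+t)^2},\qquad z(t)=\mathbb E\max_{m\in\mathcal M_\eta}\big\{-r_m+q(t)H_m+(1+t)H'_m\big\}.
$$
Expanding the squares gives
$$
q(t)^2=(\sigma_V+c_Vt)^2+(1-\sigma_V^{-2})t^2,\qquad q(-1)=1,\quad q(0)=\sigma_V,\quad q'(0)=c_V .\tag{7}
$$

**Proposition 5.** *Assume (H1), and (H2) or (H2′). There are constants $K_0\ge1$ and $K$, depending only on $A$, with the following property. Let $x\ge1$, $K_0\sqrt\omega\le\eta\le1$ and $t\in(0,1]$. With probability at least $1-e^{-x}$,*
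$$
\frac{z(0)-z(-t)-K\varepsilon^2\sqrt{rx_n}}t\;\le\;n\mathcal E+z(0)-z(-1)\;\le\;\frac{z(t)-z(0)+K\varepsilon^2\sqrt{rx_n}}t .
$$

The proof is in Section A.5. Note that $V$ enters $z$ only through $q$.

## 5 Dependence on $V$ of the Excess Loss

We now compute the excess loss exactly when one model faces many slightly larger competitors.

**Example 1.** Let $\mu$ be the Lebesgue measure on $[0,1]$ and $s=1$. Let $I_0,\dots,I_{M-1}$ be disjoint sets of positive integers, with $2|I_0|=d$ and $2|I_m|=d'>d$ for $m\ge1$. The model $S_m$ is spanned by $1$ and the functions $\cos(2\pi k\,\cdot)$, $\sin(2\pi k\,\cdot)$, $k\in I_m$. With $\tau=2\sqrt{d\log M}$, we assume that
$$
M\to\infty,\qquad(\log M)^2=o(d),\qquad d\log M=o(n),\qquad\frac{d'-d}\tau\to h\in[0,\infty).
$$
Every $h$ can be obtained, for instance with $M=n$ and $d\sim n^{1/3}$. Here $r=d$ and $b^2=d'+1$. Corollary 4 applies, and reads $n\,\mathbb E[\mathcal E]\le(c_V+o(1))\tau$.

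**Theorem 6.** *In Example 1, let $C=1$, and let $V=V_n$ satisfy $\sigma_V\to\sigma\ne h$. Then, in probability and in $L^1$,*
$$
\frac{n\mathcal E}\tau\longrightarrow\begin{cases}(h\vee1)+1/\sigma&\text{if }h<\sigma,\\[2pt]0&\text{if }h>\sigma.\end{cases}
$$

The proof is in Section A.7.

***Optimality of the upper bounds.*** As $h$ increases to $\sigma$, the limit tends to $\sigma+1/\sigma$. So $c_V$ cannot be replaced by a smaller number in Theorem 3 or Corollary 4, whether $V$ is fixed or tends to infinity.

Likewise, $\kappa/\epsilon$ in (2) cannot be replaced by a function that is $o(1/\epsilon)$ as $\epsilon\to0$. Otherwise, take $h=0$, $x=1$ and $\epsilon=c\sqrt{(\log M)/d}$. We would get $n\mathcal E\le(\kappa c+o(1))\tau$ with probability bounded away from zero, which contradicts Theorem 6 for small $c$.

***Comparing two values of $V$.*** Fix $V<V'$, so that $\sigma_{V'}<\sigma_V$, and run both procedures on the same sample. With probability tending to one:

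- if $\sigma_{V'}<h<\sigma_V$, then $V'$ folds give a strictly smaller loss;
- if $h<\sigma_{V'}$, then $V$ folds give a strictly smaller loss.

The second case is a counterexample to the heuristic of Arlot and Lerasle (2016, Section 4), read as a general rule. Both criteria are unbiased and the risk has a unique minimizer, as the heuristic requires. By their Theorem 6, for $m\ne m'$,
$$
\operatorname{Var}\big(\mathcal C(m)-\mathcal C(m')\big)=\frac2{n^2}\Big(\sigma_V^2-\frac1n\Big)(\mathcal D_m+\mathcal D_{m'}),
$$
so every increment is less variable with $V'$ folds.

The reason is that $\|\hat s_m-s_m\|^2$ enters the loss and the empirical risk with opposite signs. Among many comparable models, a precise criterion picks out one whose estimation error is unusually large. Noise in the penalty weakens this effect.

***Biased criteria.*** When $\delta\neq0$ is fixed, the first order decides.

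**Proposition 7.** *Fix $\delta\ne0$. Every number in $\big(1,\frac{1+\delta_+}{1-\delta_-}\big)$ is the limit in probability of $\|\tilde s-s\|^2/\min_m\|\hat s_m-s\|^2$ along some sequence of problems satisfying (H1) and (H2′), with $M=2$, $A\le2$ and $r\to\infty$.*

The proof is in Section A.7. Arlot and Lerasle expected such a loss of optimality, in view of the regression result of Arlot (2008). Proposition 7 shows that their leading constant is exact.

## 6 Discussion

***Choice of $V$.*** For ordinary $V$-fold cross-validation with fixed $V$, the worst-case ratio to the oracle loss is $V/(V-1)$, by Theorem 2 and Proposition 7. Correcting the bias removes this first-order cost. What remains, in the worst case under (6), is $c_V/2$ times the worst-case excess loss of the leave-one-out:

| $V$ | 2 | 3 | 5 | 10 | 20 | $\infty$ |
|---|---|---|---|---|---|---|
| $c_V/2$ | 1.342 | 1.155 | 1.061 | 1.017 | 1.005 | 1 |

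Since $c_V/2=\big(1-4/(V+1)^2\big)^{-1/2}$, the gap decreases like $2/V^2$, whereas the excess variance decreases only like $4/V$. This gives a rigorous form of the advice that five to ten folds suffice once the bias is corrected.

***Scope of the results.*** The table is asymptotic, and we have not optimized $K$ or the exponents in (4). The constant $c_V$ is optimal over the class of problems satisfying (6), not for each collection. For nested models, (3) gives a smaller order of magnitude. We do not know the optimal constant when $b_\star^2\log M$ is of order $n$ or larger.

## Appendix A. Proofs

We write $\|X\|_p$ for the $L^p$ norm of a random variable, and $|\cdot|_\infty$ for the largest absolute entry of a vector or matrix. Three standard facts are used repeatedly, for $p\ge2$.

First, if the $X_i$ are independent, centered and bounded by $c$, Bernstein's inequality gives
$$
\Big\|\sum_iX_i\Big\|_p\le\kappa\Big(\sqrt{p\textstyle\sum_i\operatorname{Var}X_i}+pc\Big).\tag{8}
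$$

Second, let $k$ be a bounded symmetric kernel with $\mathbb E\,k(y,\xi)=0$ for all $y$, and let $w$ be a symmetric array with $|w_{ij}|\le1$. Then
$$
\Big\|\sum_{i\ne j}w_{ij}k(\xi_i,\xi_j)\Big\|_p\le\kappa\Big(n\sqrt p\,\|k\|_{L^2(P\otimes P)}+np\,\|k\|_{\rm op}+\sqrt n\,p^{3/2}\sup_y\|k(y,\cdot)\|_{L^2(P)}+p^2\|k\|_\infty\Big),\tag{9}
$$
where $\|k\|_{\rm op}$ is the operator norm on $L^2(P)$. This is the integrated form of the exponential inequality of Giné, Latała and Zinn (2000) and Houdré and Reynaud-Bouret (2003, Theorem 3.4). For Polish spaces, see Lerasle et al. (2016, Section 2.3).

Third, $\|\max_{j\le k}|X_j|\|_p\le k^{1/p}\max_j\|X_j\|_p$. Hence, by Markov's inequality, for $p=3x_n$ and $k\le M^2$,
$$
\Big\|\max_{j\le k}|X_j|\Big\|_p\le e\max_j\|X_j\|_p,\qquad\mathbb P\big(|X|>10e\|X\|_p\big)\le e^{-x}/100.\tag{10}
$$

We also use two Gaussian bounds (Boucheron, Lugosi and Massart, 2013). The expected maximum of $k$ centered Gaussian variables with variances at most $v$ is at most $\sqrt{2v\log k}$. A $\sqrt v$-Lipschitz function $F$ of a standard Gaussian vector satisfies $\mathbb Ee^{\theta(F-\mathbb EF)}\le e^{\theta^2v/2}$.

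### A.1 Closed Forms and a Moment Bound

Let $Y_m(y)=\sum_j(\psi_{m,j}(y)-P\psi_{m,j})\psi_{m,j}\in S_m$ and $U_m(y,y')=\langle Y_m(y),Y_m(y')\rangle$. Then $\hat s_m-s_m=n^{-1}\sum_iY_m(\xi_i)$, $\|Y_m(y)\|\le2b_m$ and $\mathbb E\|Y_m(\xi)\|^2=\mathcal D_m\le b_m^2$.

For $t\in S_m$ we have $\langle Y_m(\xi),t\rangle=t(\xi)-Pt$. So, for all $t\in L^2(\mu)$ and $g\in L^2(P)$,
$$
\mathbb E\langle Y_m(\xi),t\rangle^2\le\|s\|_\infty\|t\|^2,\qquad\big\|\mathbb E[g(\xi)Y_m(\xi)]\big\|^2\le\|s\|_\infty Pg^2,\tag{11}
$$
the second bound following from the first by Cauchy–Schwarz. Moreover,
$$
\beta(m,m')=\mathbb E[U_m(\xi_1,\xi_2)U_{m'}(\xi_1,\xi_2)],\qquad\beta(m,m)\le\|s\|_\infty\mathcal D_m .\tag{12}
$$

Set $E_{ij}=1$ if $i$ and $j$ lie in the same block, and $E_{ij}=-1/(V-1)$ otherwise. Then $\sum_{i,j}E_{ij}=0$ and $\sum_{i,j}E_{ij}^2=n^2/(V-1)$. Define
$$
G_m=\frac1n\sum_{i\ne j}U_m(\xi_i,\xi_j),\qquad W_m=\frac1n\sum_{i\ne j}E_{ij}U_m(\xi_i,\xi_j),\qquad J_m=\frac1n\sum_i\|Y_m(\xi_i)\|^2-\mathcal D_m,
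$$
$$
Q_m=\mathcal D_m+J_m+G_m,\qquad Q'_m=\mathcal D_m+J_m+W_m,\qquad N_m=-2n(P_n-P)(s_m-s_{m^\star}).
$$

The following closed forms are those of Arlot and Lerasle; we recall their derivation. Let $\bar Y_k$ be the mean of the $Y_m(\xi_i)$ over block $k$, and $\bar Y$ their overall mean. Expanding the squares,
$$
Q_m=n\|\bar Y\|^2,\qquad Q'_m=\frac n{V(V-1)}\sum_k\|\bar Y_k-\bar Y\|^2 .\tag{13}
$$
Since $\sum_k(P_n^{(-k)}-P_n)=0$, the sum in (1) equals $\sum_k\|\hat s_m^{(-k)}-\hat s_m\|^2=(V-1)^{-2}\sum_k\|\bar Y_k-\bar Y\|^2$. The penalty is thus $2CQ'_m/n$. Also, $\|\hat s_m\|^2=\|s_m\|^2+2(P_n-P)(s_m)+Q_m/n$. Therefore
$$
\mathsf L_m=B_m+Q_m,\qquad\mathsf C_m=B_m-Q_m+(2+\delta)Q'_m+N_m .\tag{14}
$$

**Lemma 8.** *Let $\Theta$ be an operator on $L^2(\mu)$ of norm at most one, and $w$ a symmetric array with $|w_{ij}|\le1$. Set $X=n^{-1}\sum_{i,j}w_{ij}\langle Y_m(\xi_i),\Theta Y_{m'}(\xi_j)\rangle$ and $\mathcal D=\mathcal D_m\vee\mathcal D_{m'}$. For $p\ge2$,*
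$$
\|X-\mathbb EX\|_p\le\kappa\big(\sqrt{\mathcal D\Lambda(p)}+\Lambda(p)\big),\qquad\|J_m\|_p\le\kappa\Big(\sqrt{pb_m^2\mathcal D_m/n}+pb_m^2/n\Big).
$$

**Proof.** Let $k(y,y')=\langle Y_m(y),\Theta Y_{m'}(y')\rangle$. We have $|k|\le4b^2$ and $\mathbb E\,k(\xi,\xi)^2\le4b^2\mathcal D$. By (8), the centered diagonal part of $X$ has $L^p$ norm at most $\kappa(\sqrt{pb^2\mathcal D/n}+pb^2/n)$. The same argument bounds $J_m$.

Off the diagonal we may symmetrize $k$, because $w$ is symmetric. By (11), the four norms in (9) are at most $\sqrt{A\mathcal D}$, $A$, $2b\sqrt A$ and $4b^2$. The off-diagonal part therefore has $L^p$ norm at most
$$
\kappa\Big(\sqrt{A\mathcal Dp}+Ap+\sqrt{Ap\cdot b^2p^2/n}+b^2p^2/n\Big),
$$
which proves the lemma. ∎

For the linear terms, (8) gives
$$
\|N_m-N_{m'}\|_p\le\kappa\big(\sqrt{Apn}\,\|s_m-s_{m'}\|+p\|s_m-s_{m'}\|_\infty\big).\tag{15}
$$
We also have $n\|s_m-s_{m^\star}\|^2\le2B_m+2B_{m^\star}\le4r_m$, and
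$$
\|s_m-s_{m'}\|_\infty\le\begin{cases}2A&\text{under (H2)},\\(b_m\vee b_{m'})\|s_m-s_{m'}\|&\text{under (H2′)}.\end{cases}\tag{16}
$$

### A.2 Proof of Proposition 1

By (14), $e_m\le|Q_m-\mathcal D_m|+4|Q'_m-\mathcal D_m|+|N_m|$. Since $N_{m^\star}=0$, Lemma 8, (15) and (16) yield
$$
\|e_m\|_p\le\kappa\big(\sqrt{r_m\Lambda(p)}+\Lambda(p)\big).\tag{17}
$$
Part (i) follows by applying (10) to the $e_m$ divided by these bounds.

For part (ii), take $p=4(1+x)$ and write $\Lambda=\Lambda(p)$. Let $u=2^k\Lambda$, with $k\ge0$ an integer, and suppose that $I=\{m:r_m<u\}$ is not empty. We claim that
$$
\Big\|\max_{m\in I}e_m\Big\|_p\le\kappa\sqrt{u\Lambda}.\tag{18}
$$

Put $\bar Q_m=Q_m-\mathcal D_m$. If $S_m\subset S_{m'}$, then by (13), $Q_{m'}-Q_m$ is the statistic $Q$ of the orthogonal complement of $S_m$ in $S_{m'}$. It is nonnegative, and Lemma 8 applied to that space gives
$$
\|\bar Q_{m'}-\bar Q_m\|_p\le\kappa\big(\sqrt{(\mathcal D_{m'}-\mathcal D_m)\Lambda}+\Lambda\big).
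$$
For $0\le j\le k$, cut $[0,u)$ into $2^j$ equal intervals. Let $\pi_j(m)$ be the smallest model of $I$ whose value of $\mathcal D$ lies in the same interval as $\mathcal D_m$. Let $\pi^+(m)$ be the largest such model for $j=k$. Since $Q$ and $\mathcal D$ are monotone,
$$
|\bar Q_m|\le|\bar Q_{\pi_0(m)}|+\sum_{j=1}^k|\bar Q_{\pi_j(m)}-\bar Q_{\pi_{j-1}(m)}|+|\bar Q_{\pi^+(m)}-\bar Q_{\pi_k(m)}|+\Lambda .
$$
At level $j$ there are at most $2^j$ distinct increments, and $2^{-j}u\ge\Lambda$. As $p\ge4$,
$$
\Big\|\max_{m\in I}|\bar Q_m|\Big\|_p\le\kappa\sum_{j=0}^k2^{j/p}\sqrt{2^{-j}u\Lambda}\le\kappa\sqrt{u\Lambda}.
$$
The same argument applies to $Q'$.

For nested models, (15) and (16) give $\|N_m-N_{m'}\|_p\le\kappa\sqrt{|B_m-B_{m'}|\Lambda}$. We chain according to the values $B_m\in[0,u)$, over all levels $j\ge0$, starting from $m^\star\in I$. This bounds $\|\max_I|N_m|\|_p$ by the same geometric series, and proves (18).

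Summing (18) over the scales $2^iu$, $i\ge0$, we get
$$
\Big\|\max_{m\in\mathcal M}\frac{e_m}{r_m+u}\Big\|_p\le\sum_{i\ge0}\frac{\kappa\sqrt{2^iu\Lambda}}{2^{i-1}u}\le\kappa\sqrt{\Lambda/u}.
$$
Choose $u$ of order $\Lambda/\theta^2$ so that the right-hand side is at most $\theta/e$. By Markov's inequality, with probability at least $1-e^{-p}$, we have $e_m\le\theta(r_m+u)$ for all $m$. ∎

### A.3 Proof of Theorem 2

Let $\theta=\epsilon/8$ and $\Lambda=\Lambda(y)$. In both cases, Proposition 1 gives $e_m\le\theta r_m+\kappa\Lambda/\theta$ for all $m$. In case (i), the event does not depend on $\epsilon$. Since $r_m\le\mathsf L_m+e_m$, it follows that $4e_m\le\epsilon\mathsf L_m+\kappa\Lambda/\epsilon$.

Because $0\le\mathcal D_m\le r_m$ and $-1<\delta\le2$,
$$
(1-\delta_-)\mathsf L_m-2e_m\le\mathsf C_m\le(1+\delta_+)\mathsf L_m+4e_m .
$$
The inequality $\mathsf C_{\hat m}\le\mathsf C_m$ now gives $(1-\delta_--\epsilon)\mathsf L_{\hat m}\le(1+\delta_++\epsilon)\mathsf L_m+\kappa\Lambda/\epsilon$ for all $m$. This proves (2).

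If $\delta=0$ and $\epsilon\le1/2$, we deduce that $n\mathcal E\le4\epsilon\mathsf L_{m^\star}+\kappa\Lambda/\epsilon\le8\epsilon r+\kappa\Lambda/\epsilon$. Taking $\epsilon=\min\{1/2,\sqrt{\Lambda/r}\}$ proves (3). ∎

### A.4 Gaussian Comparison for the Maximum of a Martingale

The next lemma uses Lindeberg's method with a smoothed maximum (Chatterjee, 2005), and the stability of its derivatives noted by Chernozhukov, Chetverikov and Kato (2013). Related approximations are given by Belloni and Oliveira (2018) for martingales and by Imai and Koike (2025) for $U$-statistics. Here we compare Laplace transforms, in order to obtain exponential probability bounds.

**Lemma 9.** *Let $\Delta_1,\dots,\Delta_n$ be martingale differences in $\mathbb R^k$ for a filtration $(\mathcal F_i)$, with conditional covariance matrices $\Gamma_i$. Assume that $|\Delta_i|_\infty\le\rho_i$, where $\rho_i$ is $\mathcal F_{i-1}$-measurable. Let $g_1,\dots,g_n$ be independent centered Gaussian vectors with deterministic covariance matrices $\Sigma_i$. Let $\ell\ge1\vee\log k$ and $\rho,\zeta,v>0$ be such that*
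$$
\sum_i|\Sigma_i|_\infty\le v,\qquad\ell\max_i|\Sigma_i|_\infty\le\rho^2 .
$$
*Set $\Omega=\{\max_i\rho_i\le\rho,\ \sum_i|\Gamma_i-\Sigma_i|_\infty\le\zeta\}$, $X=\sum_i\Delta_i$ and $g=\sum_ig_i$. For all $\alpha\in\mathbb R^k$, $\lambda\in(0,1/\rho]$ and $y>0$, the probability that $\Omega$ occurs and*
$$
\Big|\max_m(\alpha_m+X_m)-\mathbb E\max_m(\alpha_m+g_m)\Big|>\sqrt{2vy}+\frac{y+\ell}\lambda+\kappa(\lambda\zeta+\lambda^2\rho v)
$$
*is at most $2e^{-y}$. Here the index $m$ refers to coordinates.*

**Proof.** Let $F(u)=\lambda^{-1}\log\sum_me^{\lambda(\alpha_m+u_m)}$, so that $0\le F(u)-\max_m(\alpha_m+u_m)\le\ell/\lambda$. The numbers $\nu_m(u)=\partial_mF(u)$ form a probability vector. Let $f=e^{\theta F}$ with $0<|\theta|\le\lambda$. Since $\partial_{mm'}F=\lambda(\nu_m\mathbf 1_{m=m'}-\nu_m\nu_{m'})$,
$$
\sum_{m,m'}|\partial_{mm'}f|\le3|\theta|\lambda f .\tag{19}
$$

Fix a direction $h$. The first three derivatives of $F$ along $h$ are the mean, $\lambda$ times the variance, and $\lambda^2$ times the third central moment of $h$ under $\nu$. So the third derivative of $f$ along $h$ is at most $12|\theta|\lambda^2f\sum_m\nu_m|h_m|^3$ in absolute value. Moreover, $(f\nu_m)(u+h)\le e^{3\lambda|h|_\infty}(f\nu_m)(u)$. Taylor's formula gives
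$$
\Big|f(u+h)-f(u)-\nabla f(u)\cdot h-\tfrac12h^\top\nabla^2f(u)h\Big|\le2|\theta|\lambda^2f(u)\,e^{3\lambda|h|_\infty}\sum_m\nu_m(u)|h_m|^3 .\tag{20}
$$

We apply (20) with $h=\Delta_i$ and with $h=g_i$. On $\{\rho_i\le\rho\}$,
$$
\mathbb E\big[e^{3\lambda|\Delta_i|_\infty}|\Delta_{i,m}|^3\,\big|\,\mathcal F_{i-1}\big]\le e^3\rho\big(|\Sigma_i|_\infty+|\Gamma_i-\Sigma_i|_\infty\big).
$$
Next, $\mathbb E|g_i|_\infty\le\sqrt{2|\Sigma_i|_\infty\log(2k)}\le2\rho$, so Gaussian concentration gives $\mathbb Ee^{6\lambda|g_i|_\infty}\le\kappa$. By the Cauchy–Schwarz and Jensen inequalities, respectively,
$$
\mathbb E\big[e^{3\lambda|g_i|_\infty}|g_{i,m}|^3\big]\le\kappa\rho|\Sigma_i|_\infty,\qquad\mathbb Ef(u+g_i)\ge f(u)\,\mathbb Ee^{-\lambda|g_i|_\infty}\ge e^{-2}f(u).
$$
The first-order terms in (20) are centered, and the second-order terms are compared by (19). Using $\lambda\rho\le1$, we find that on $\{\rho_i\le\rho\}$, for every $u$,
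$$
\mathbb E[f(u+\Delta_i)\mid\mathcal F_{i-1}]\le e^{|\theta|\chi_i}\,\mathbb Ef(u+g_i),\qquad\chi_i:=\kappa\big(\lambda|\Gamma_i-\Sigma_i|_\infty+\lambda^2\rho|\Sigma_i|_\infty\big).
$$

Let $f_i(u)=\mathbb Ef(u+g_{i+1}+\dots+g_n)$. The last display shows that
$$
f_i(\Delta_1+\dots+\Delta_i)\prod_{j\le i}\mathbf 1_{\rho_j\le\rho}\,e^{-|\theta|\chi_j},\qquad0\le i\le n,
$$
is a supermartingale. Set $\chi=\kappa(\lambda\zeta+\lambda^2\rho v)$, so that $\sum_i\chi_i\le\chi$ on $\Omega$. Since $F(g)$ is a $\sqrt v$-Lipschitz function of a standard Gaussian vector,
$$
\mathbb E\big[\mathbf 1_\Omega\,e^{\theta F(X)}\big]\le e^{|\theta|\chi}\,\mathbb Ee^{\theta F(g)}\le\exp\big(|\theta|\chi+\theta\,\mathbb EF(g)+\theta^2v/2\big).
$$
Apply Markov's inequality with $\theta=\pm\min\{\lambda,\sqrt{2y/v}\}$. The event $\Omega\cap\{|F(X)-\mathbb EF(g)|>\chi+\sqrt{2vy}+y/\lambda\}$ then has probability at most $2e^{-y}$. Replacing $F$ by the maximum costs at most $\ell/\lambda$. ∎

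### A.5 Proof of Proposition 5

Write $\ell=x_n\ge1$ and $p=3\ell$. We have $\omega\le1$, and by (H1),
$$
\Lambda(p)\le K\ell^2\le K\omega r,\qquad1\le r\le n\|s\|^2+b^2\le Kn .\tag{21}
$$
For $m\in\mathcal M_\eta$, we have $r_m\le2r$ and $b_m\le b_\star$, and Lemma 8 gives $\|Q_m\|_p\vee\|Q'_m\|_p\le Kr$. We call an event *likely* if its probability is at least $1-e^{-x}/100$. The proof intersects fourteen likely events.

**Step 1: localization.** By (4), $|\delta|\le\sqrt\omega$. By (17), (21) and (10), for $K_0$ large enough it is likely that
$$
|\mathsf L_m-r_m|\vee|\mathsf C_m-r_m|\le\tfrac14K_0\sqrt\omega\,r_m\le\tfrac14\eta r_m\qquad\text{for all }m\in\mathcal M .
$$
Since $(1+\eta/4)/(1-\eta/4)\le1+\eta$, all minimizers of $\mathsf L$ and of $\mathsf C$ then lie in $\mathcal M_\eta$. From now on, $m$ ranges over $\mathcal M_\eta$.

Define
$$
\bar{\mathsf L}_m=r_m+G_m,\qquad\bar{\mathsf C}_m=r_m-G_m+2W_m+N_m .
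$$
By (14), $\mathsf L_m-\bar{\mathsf L}_m=J_m$ and $\mathsf C_m-\bar{\mathsf C}_m=J_m+\delta Q'_m$. Let $\iota$ be the largest absolute value of these differences. By (4), $pb_\star^2/n\le3\omega$ and $|\delta|r\le\sqrt{\omega r\ell}$. By Lemma 8 and (10), it is therefore likely that
$$
\iota\le K\sqrt{\omega r\ell}\le K\varepsilon^2\sqrt{r\ell}.
$$

**Step 2: reduction to four maxima.** For $u\in[-1,1]$, let $Z(u)=\max_m\{-(1+u)\bar{\mathsf C}_m+u\bar{\mathsf L}_m\}$. Since $-\bar{\mathsf C}_{\hat m}\ge Z(0)-2\iota$,
$$
Z(u)\ge(1+u)\big(Z(0)-2\iota\big)+u\bar{\mathsf L}_{\hat m}.
$$
Also, $|n\mathcal E-\bar{\mathsf L}_{\hat m}-Z(-1)|\le2\iota$. Taking $u=\pm t$, we obtain
$$
\frac{Z(0)-Z(-t)-6\iota}t\le n\mathcal E+Z(0)-Z(-1)\le\frac{Z(t)-Z(0)+6\iota}t .
$$
It remains to prove that, for each $u\in\{-1,-t,0,t\}$, on the intersection of three likely events,
$$
|Z(u)-z(u)|\le K\varepsilon^2\sqrt{r\ell}.\tag{22}
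$$

**Step 3: the martingale and its covariance.** Fix $u$, and let
$$
w_{ij}=1+2u-2(1+u)E_{ij},\qquad\phi_m=2(1+u)\big(s_m-s_{m^\star}-P(s_m-s_{m^\star})\big).
$$
Then $|w_{ij}|\le7$, $w_{ii}=-1$ and $P\phi_m^2\le Kr/n$. We have $Z(u)=\max_m(-r_m+X_m)$, where
$$
X_m=\frac1n\sum_{i\ne j}w_{ij}U_m(\xi_i,\xi_j)-(1+u)N_m=\sum_{i=1}^n\Delta_{i,m},
$$
$$
\Delta_{i,m}=\langle Y_m(\xi_i),T_{i,m}\rangle+\phi_m(\xi_i),\qquad T_{i,m}=\frac2n\sum_{j<i}w_{ij}Y_m(\xi_j).
$$
The $\Delta_i$ are martingale differences for the natural filtration. Let $\Gamma_i$ be their conditional covariance matrices, and set $\Sigma_i=\mathbb E\Gamma_i+2\beta/n^2$.

The values of $\sum E_{ij}$ and $\sum E_{ij}^2$ give $n^{-2}\sum_{i\ne j}w_{ij}^2=q(u)^2-1/n$. The quadratic and linear parts of $X$ are uncorrelated. By (12),
$$
\sum_i\Sigma_i=\operatorname{Cov}(X)+\frac{2\beta}n=2q(u)^2\beta+(1+u)^2\operatorname{Cov}(N).
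$$
The vector $N$ has the same covariance as $(H'_m-H'_{m^\star})_m$. Subtracting one centered variable from all coordinates does not change an expected maximum. So, with $\alpha_m=-r_m$, the expected Gaussian maximum in Lemma 9 equals $z(u)$.

Finally, $\mathbb E\|T_{i,m}\|^2\le\kappa\mathcal D_m/n$. By (11), (12) and (21),
$$
|\Sigma_i|_\infty\le Kr/n\le K .\tag{23}
$$

**Step 4: conditional covariances.** Define an operator $\Theta_{mm'}$ and a vector $\varphi_{mm'}$ by
$$
\langle f,\Theta_{mm'}f'\rangle=\mathbb E\big[\langle Y_m(\xi),f\rangle\langle Y_{m'}(\xi),f'\rangle\big],\qquad\varphi_{mm'}=\mathbb E[\phi_{m'}(\xi)Y_m(\xi)] .
$$
By (11), $\|\Theta_{mm'}\|_{\rm op}\le A$ and $\|\varphi_{mm'}\|\le K\sqrt{r/n}$. We have
$$
\Gamma_i(m,m')=\langle T_{i,m},\Theta_{mm'}T_{i,m'}\rangle+\langle T_{i,m},\varphi_{mm'}\rangle+\langle T_{i,m'},\varphi_{m'm}\rangle+P(\phi_m\phi_{m'}).
$$
Apply Lemma 8 with the symmetric array $(w_{ij}w_{ij'}\mathbf 1_{j,j'<i}/49)_{j,j'}$. By (21), the first term deviates from its mean by at most $Kr\sqrt\omega/n$ in $L^p$.

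Each of the next two terms is a sum of independent centered variables. Their total variance is at most $Kr/n^2$, and each is bounded by $Kb\sqrt{r/n}/n\le K\sqrt r/n$. By (8), each term has $L^p$ norm at most $K\ell\sqrt r/n\le Kr\sqrt\omega/n$.

In addition, $|2\beta/n^2|_\infty\le2A/n\le Kr\sqrt\omega/n$. We take the maximum over $(m,m')$ using (10), and sum over $i$ using Minkowski's inequality. It follows that it is likely that
$$
\sum_i|\Gamma_i-\Sigma_i|_\infty\le\zeta:=Kr\sqrt\omega .
$$

**Step 5: increments.** By (16), $\|\phi_m\|_\infty\le K(1+b_\star\sqrt{r/n})$. We take
$$
\rho_i=\max_m\big(2b_\star\|T_{i,m}\|+\|\phi_m\|_\infty\big).
$$
The sample being i.i.d., we may assume that the blocks are consecutive intervals. Let $\Pi_{k,m}=\sum_{j\le k}Y_m(\xi_j)$. On $\{j<i\}$, the map $j\mapsto w_{ij}$ changes value at most once, so $\|T_{i,m}\|\le\kappa n^{-1}\max_k\|\Pi_{k,m}\|$. By Doob's inequality,
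$$
\Big\|\max_k\|\Pi_{k,m}\|^2\Big\|_p\le2n\|Q_m\|_p\le Knr .
$$
By (10), it is likely that $\max_i\rho_i\le K(1+b_\star\sqrt{r/n})$.

Now $\omega r/\ell\ge\ell+b_\star^2r/n$. Set $\rho=K_1\sqrt{\omega r/\ell}$, with $K_1\ge1$ large enough in terms of $A$. Then $\max_i\rho_i\le\rho$ on this event, and $\ell\max_i|\Sigma_i|_\infty\le\rho^2$ by (23).

**Step 6: conclusion.** Apply Lemma 9 with
$$
v=Kr,\qquad y=x+\log200\le7x,\qquad\lambda=K_1^{-1}\omega^{-1/6}\sqrt{\ell/r}.
$$
This is allowed because $\lambda\rho=\omega^{1/3}\le1$. The four error terms satisfy
$$
\sqrt{2vy}\le K\sqrt{rx},\qquad\frac{y+\ell}\lambda\le K\omega^{1/6}\sqrt{r\ell},\qquad\lambda\zeta\le K\omega^{1/3}\sqrt{r\ell},\qquad\lambda^2\rho v\le K\omega^{1/6}\sqrt{r\ell}.
$$
By (4), each is at most $K\varepsilon^2\sqrt{r\ell}$. This proves (22). ∎

### A.6 Proofs of Theorem 3 and Corollary 4

Apply Proposition 5 with $\eta=K_0\sqrt\omega$ and $t=\varepsilon$. Both are at most one when $\omega\le K_0^{-2}$.

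In law, $\sigma_VH+H'$ is the sum of $H$ and an independent centered vector. By Jensen's inequality, $z(0)\ge z(-1)$. Next,
$$
z(t)-z(0)\le\mathbb E\max_{m\in\mathcal M_\eta}\big\{(q(t)-\sigma_V)H_m+tH'_m\big\}.
$$
By (7), $0\le q(t)-\sigma_V\le t(c_V+t)$. We have $\operatorname{Var}H_m\le2\|s\|_\infty\mathcal D_m$ by (12), and $\operatorname{Var}H'_m\le4\|s\|_\infty B_m$. Since $c_V\ge2$, each variable in the last maximum has variance at most
$$
2t^2\|s\|_\infty\big((c_V+t)^2\mathcal D_m+2B_m\big)\le2t^2(c_V+t)^2\|s\|_\infty(1+\eta)r .
$$
Proposition 5 therefore gives, with probability at least $1-e^{-x}$,
$$
n\mathcal E\le2(c_V+\varepsilon)\sqrt{\|s\|_\infty(1+\eta)\,r\log M}+K\varepsilon\sqrt{rx_n}.
$$
As $c_V\le3$ and $\eta\le K_0\varepsilon$, this proves (5).

For the corollary, let $\mathcal R=n\mathcal E/\sqrt{r\log M}$. Theorem 3 with $x=\sqrt{\log M}$ shows that $\big(\mathcal R-2c_V\sqrt{\|s\|_\infty}\big)_+\to0$ in probability. For $n$ large enough, we also have
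$$
\mathbb P(\mathcal R>Kx^2)\le e^{-x}\qquad\text{for all }x\ge1 .\tag{24}
$$
This follows from (5) when $x\le\log M$, and from (3) when $x>\log M$. So $\mathcal R$ is uniformly integrable, and the corollary follows. ∎

### A.7 Proofs of Theorem 6 and Proposition 7

**Proof of Theorem 6.** In Example 1, $s_m=s$ for all $m$. Hence $H'=0$, $r_0=\mathcal D_0=d$, and $r_m=\mathcal D_m=d'$ for $m\ge1$. The nonconstant basis functions are centered and orthonormal under $P$. So $\beta(m,m')=\mathcal D_m\mathbf 1_{m=m'}$, and the $H_m$ are independent with variances $2\mathcal D_m$.

Take $\eta=1$ and $x=\sqrt{\log M}$. Since $d'/d\to1$, we have $\mathcal M_\eta=\mathcal M$ for large $n$. Also $\omega\to0$ and $\varepsilon^2\sqrt{rx_n}=o(\tau)$.

In $L^1$, $H_0/\tau\to0$ and $\max_{m\ge1}H_m/\tau\to1$. Let $q_\sigma$ be the function $q$ with $\sigma$ in place of $\sigma_V$. For every $u\in[-1,1]$,
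$$
\frac{z(u)+d}\tau\longrightarrow\Phi(u):=\big(q_\sigma(u)-h\big)_+ .
$$
Fix $t\in(0,1]$. By Proposition 5, with probability tending to one,
$$
\frac{\Phi(0)-\Phi(-t)}t-o(1)\le\frac{n\mathcal E}\tau+\Phi(0)-\Phi(-1)\le\frac{\Phi(t)-\Phi(0)}t+o(1).
$$
Since $q_\sigma(0)=\sigma\ne h$, the function $\Phi$ is differentiable at $0$. As $t$ is arbitrary, $n\mathcal E/\tau\to\Phi'(0)+\Phi(-1)-\Phi(0)$ in probability.

If $h>\sigma$, the three terms vanish. If $h<\sigma$, then by (7) the limit is
$$
\sigma+\frac1\sigma+(1-h)_+-(\sigma-h)=(h\vee1)+\frac1\sigma .
$$
Convergence in $L^1$ follows from (24). ∎

**Proof of Proposition 7.** Let $u$ lie strictly between $1$ and $1+\delta$. Let $d$ be even, with $d\to\infty$ and $d=o(n)$. On $[0,1]$, take $s=1+\sqrt{2ud/n}\,\cos(2\pi\,\cdot)$, which is a density bounded by $2$ for large $n$. Let $S_1$ be the constants, and $S_2$ the trigonometric polynomials of degree at most $d/2$.

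Then $B_1=ud$, $\mathcal D_1=B_2=0$ and $\mathcal D_2\sim d$. By Proposition 1, in probability,
$$
(\mathsf L_1,\mathsf L_2)/d\to(u,1),\qquad(\mathsf C_1,\mathsf C_2)/d\to(u,1+\delta).
$$
The two limits rank the models in opposite orders, so the loss ratio tends to $u\vee u^{-1}$. As $u$ varies, this number covers the stated interval. ∎
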